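\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mso}{\ensuremath{\mathit{MS}_{0}}}
\newcommand{\amso}{\ensuremath{\mathit{MS}_{0}^{+}}}
\newcommand{\Hev}{H_{\mathrm{even}}}
\newcommand{\Hod}{H_{\mathrm{odd}}}

\title[Transversal matroids, gammoids, and monadic logic]{Transversal matroids and gammoids are not definable in monadic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
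Neither the class of transversal matroids nor the class of gammoids can be defined in monadic second-order logic, even if we allow arbitrary arithmetic on ranks and cardinalities.
In fact no sentence picks out the transversal matroids from amongst the gammoids, or the gammoids from amongst the real-representable matroids.
The proofs rest on a lower bound for Boolean circuits.
\end{abstract}

\maketitle

\section{Introduction}

To ask whether a class of matroids can be described by finitely many axioms, we must first fix a language.
The usual choice is monadic second-order logic (\mso), in which we quantify over subsets of the ground set and ask whether they are independent.
The matroid axioms can be written in this language, and its sentences can be tested efficiently in many classes of bounded branch-width \cite{FMN,Hli06}.
Minor-closed classes with finitely many excluded minors are definable \cite{Hli03}, and so are some with infinitely many, such as the lattice-path matroids \cite{JMMT}.
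In the other direction, Mayhew, Newman, and Whittle showed that representability over an infinite field is not definable \cite{MNW18}, and Funk, Matthews, and Mayhew have done the same for many classes of gain-graphic matroids \cite{FMM}.
In this article we settle the question for the classes that arise from matchings and linkings.
To our knowledge it has been open for each of them.

A matroid is \emph{transversal} if its independent sets are the partial transversals of some family of sets.
Such a family is a \emph{presentation}.
Now let $D$ be a directed graph and let $T$ be a set of vertices.
A set, $X$, of vertices is \emph{linked} to $T$ if there are $|X|$ vertex-disjoint directed paths from $X$ to $T$.
The sets linked to $T$ are the independent sets of a \emph{strict gammoid}, and a \emph{gammoid} is a restriction of a strict gammoid.
Strict gammoids are the duals of transversal matroids, and the gammoids form the smallest minor-closed class containing either \cite{IP73}.

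Our results hold in a language, \amso, that is considerably stronger than \mso.
It may apply any relation whatsoever to the ranks and cardinalities of the sets it mentions.
The formal definition is in Section \ref{logic}.

\begin{theorem}
\label{thm_main}
None of the following classes is defined by a sentence of \amso: the transversal matroids, the strict gammoids, the gammoids.
In particular, none of them is definable in \mso.
\end{theorem}

Transversal matroids are characterised by the inequalities of Mason and Ingleton, which involve arbitrarily large families of cyclic flats (see \cite{BKM11,Ing77}).
Theorem \ref{thm_main} shows that these cannot be replaced by finitely many conditions on the ranks of boundedly many sets, however those sets are quantified.
The class of gammoids has infinitely many excluded minors \cite{Ing77}.
A minor-closed class is monadically definable exactly when its class of excluded minors is \cite{JMMT}, so we now see that these excluded minors have no monadic description either.
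By contrast, a matroid is \emph{fundamental transversal} if some basis contains a basis of every cyclic flat, and this is an \mso\ condition.
The restrictions of such matroids are the transversal matroids, and their minors are the gammoids.

Every transversal matroid is a gammoid, and every gammoid is representable over each infinite field.
One might therefore suspect that Theorem \ref{thm_main} merely reflects the difficulty of expressing representability.
Our second theorem shows that each step in this chain of classes is undefinable in its own right.
A sentence \emph{separates} the class $\mathcal{A}$ from the class $\mathcal{B}$ if it holds in every member of $\mathcal{A}$ and in no member of $\mathcal{B}$.

\begin{theorem}
\label{thm_separation}
Let $\mathbb{F}$ be an infinite field.
No sentence of \amso\ separates
\begin{enumerate}[label=\textup{(\roman*)}]
\item the transversal matroids from the gammoids that are not transversal,
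\item the gammoids from the $\mathbb{F}$-representable matroids that are not gammoids, or
\item the gammoids from the matroids that are not algebraic over any field.
\end{enumerate}
\end{theorem}

Statement (iii) says that no class lying between the gammoids and the algebraic matroids is definable.
No closure property of that class is required.
As by-products we recover the two main theorems of \cite{MNW18}, and we obtain \cite[Conjecture 1.2]{MNW14}, which concerns a language with rank, cardinality, and addition.
For the class of algebraic matroids itself, non-definability in \mso\ also follows from the undecidability theorem of Boege and Yashfe \cite{BY26}.

The proofs in \cite{FMM,MNW18} glue matroids together along small sets, and rely on a Myhill--Nerode equivalence having finite index.
That property is lost once the language can compare cardinalities, and we proceed differently.
We work with matroids whose ground sets split into a few large sets of clones.
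Up to symmetry, a monadic quantifier then has few choices, so a sentence can be evaluated by a small Boolean circuit of bounded depth.
We then encode a long binary string in the rank function, in such a way that membership of the class reveals the parity of the string.
This contradicts H{\aa}stad's lower bound \cite{Has86}.

Several ingredients have earlier sources.
The passage from quantifiers to Boolean circuits goes back to Ajtai \cite{Ajt83} and to Furst, Saxe, and Sipser \cite{FSS84}.
In Section \ref{gammoids} we move a hidden point along a chain of rank equalities, an idea that underlies Kinser's inequalities \cite{Kin11} and their use in \cite{MNW14}.
Our chains are twisted according to the input, in the spirit of Cai, F\"{u}rer, and Immerman \cite{CFI92}.
To fit a long chain into a few sets of clones, we combine a cover-free family \cite{KS64} with the additive secret-sharing scheme found in \cite{BL90}.

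We leave two natural questions unanswered.
The first asks whether the gammoids in statement (iii) can be replaced by the transversal matroids, and the second concerns a well-known class that contains the gammoids.

\begin{problem}
Does some sentence of \amso\ separate the transversal matroids from the matroids that are not algebraic over any field?
\end{problem}

\begin{problem}
Is the class of strongly base-orderable matroids definable in \mso, or in \amso?
\end{problem}

Section \ref{prelims} contains the matroid constructions that we need.
In Section \ref{logic} we define \amso\ and translate its sentences into Boolean circuits.
Section \ref{transversal} deals with transversal matroids.
In Section \ref{gammoids} we prove a general statement about gammoids (Theorem \ref{thm_general}), and deduce Theorems \ref{thm_main} and \ref{thm_separation}.

\section{Preliminaries}
\label{prelims}

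Our terminology follows Oxley \cite{Oxl11}.
Matroids are finite, and classes of matroids are closed under isomorphism.
We write $[n]$ for $\{1,\ldots,n\}$.
An \emph{extension} of $M$ is any matroid having $M$ as a restriction.
The \emph{local connectivity} of the sets $X$ and $Y$ is $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$.

\begin{proposition}
\label{prop_local}
Let $X$ and $Y$ be sets in a matroid.
Then $\cl(X)\cap\cl(Y)$ has rank at most $\sqcap(X,Y)$.
If $W\subseteq X\cap Y$ and $r(W)=\sqcap(X,Y)$, then $\cl(X)\cap\cl(Y)=\cl(W)$.
\end{proposition}

\begin{proof}
The first statement is submodularity, applied to $\cl(X)$ and $\cl(Y)$.
In the second, $\cl(X)\cap\cl(Y)$ is a flat that contains $W$ and has rank at most $r(W)$.
\end{proof}

Let $K$ be a matroid, and consider a bipartite graph between a set $E$ and (a disjoint copy of) $E(K)$.
The subsets of $E$ that can be matched onto independent sets of $K$ are the independent sets of a matroid, which is \emph{induced} from $K$.
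Let $\Gamma(Y)$ be the set of neighbours of $Y\subseteq E$.
By Rado's theorem (see \cite[Section 11.2]{Oxl11}), the induced matroid has rank function
\begin{equation}
\label{eq_rado}
r(X)=\min_{Y\subseteq X}\bigl(r_{K}(\Gamma(Y))+|X-Y|\bigr).
\end{equation}
The transversal matroids are the matroids induced from free matroids.
Parallel extensions and free extensions of $K$ are induced from $K$: we join each old element to its own copy, and the new element to one element or to all elements, respectively.

We use the standard facts that the class of gammoids contains the uniform matroids and is closed under minors, duality, and direct sums \cite{IP73,Mas72}.

\begin{proposition}
\label{prop_closure}
The class of gammoids is closed under induction, series extension, and truncation.
If $\mathbb{F}$ is an infinite field, then so is the class of $\mathbb{F}$-representable matroids.
\end{proposition}

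\begin{proof}
Let $K$ be a gammoid arising from the directed graph $D$ and the set $T$, and let the matroid $M$ be induced from $K$.
Add each $e\in E(M)$ to $D$ as a new vertex, with arcs from $e$ to its neighbours in the bipartite graph.
A subset of $E(M)$ is now linked to $T$ exactly when it is independent in $M$, so $M$ is a gammoid.
That induction preserves representability over an infinite field is a theorem of Piff and Welsh \cite{PW70} (see \cite[Section 11.2]{Oxl11}).
Both classes are closed under duality and contraction.
Since series extension is dual to parallel extension, and truncation is free extension followed by contraction, the result follows.
\end{proof}

Let $L$ be a finite set, and let $(A_{w})_{w\in L}$ be a family of sets in a matroid $K$.
The function
\[
f(I)=r_{K}\Bigl(\bigcup_{w\in I}A_{w}\Bigr)\qquad(I\subseteq L)
\]
is a \emph{polymatroid} on $L$, and we say that it is \emph{realised} in $K$.
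If two polymatroids on $L$ are realised in $K_{1}$ and $K_{2}$, then their sum is realised in $K_{1}\oplus K_{2}$.

Let $n$ be a positive integer.
For $I\subseteq L$ we write $E_{I}$ for $I\times[n]$, and we abbreviate $E_{\{w\}}$ to $E_{w}$.
We define $M(f,n)$ to be the matroid on $E_{L}$ that is induced from $K$ by joining every element of $E_{w}$ to every element of $A_{w}$, for each $w\in L$.
This is a version of Helgason's construction \cite{Hel74}.
The next result shows that it depends only on $f$ and $n$.

\begin{proposition}
\label{prop_expansion}
The rank function of $M(f,n)$ is given by
\begin{equation}
\label{eq_rank}
r(X)=\min_{I\subseteq L}\bigl(f(I)+|X-E_{I}|\bigr).
\end{equation}
Hence any permutation of $E_{L}$ that preserves each set $E_{w}$ is an automorphism.
If $n\geq f(\{w\})$ for every $w\in L$, then $r(E_{I})=f(I)$ for every $I\subseteq L$.
\end{proposition}

\begin{proof}
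We compare \eqref{eq_rado} and \eqref{eq_rank}.
Given $I$, the set $Y=X\cap E_{I}$ satisfies $r_{K}(\Gamma(Y))\leq f(I)$ and $X-Y=X-E_{I}$.
Given $Y$, let $I$ be the set of those $w$ for which $Y$ meets $E_{w}$.
Then $f(I)=r_{K}(\Gamma(Y))$ and $X-E_{I}\subseteq X-Y$.
So the two minima are equal, and the claim about automorphisms follows.
Finally, if $n\geq f(\{w\})$ for each $w$, then for any $J\subseteq L$ we have
\[
f(J)+|E_{I}-E_{J}|\geq f(J)+\sum_{w\in I-J}f(\{w\})\geq f(I),
\]
with equality when $J=I$.
\end{proof}

\section{Monadic second-order logic}
\label{logic}

The language \amso\ has variables $X_{1},X_{2},\ldots$, which range over subsets of the ground set of a matroid.
There are two kinds of atomic formula.
The first is $X_{i}\subseteq X_{j}$, with its usual meaning.
The second is $R[X_{i_{1}},\ldots,X_{i_{t}}]$, where $t$ is a positive integer and $R$ is an arbitrary set of $2t$-tuples of non-negative integers.
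This formula holds when
\[
\bigl(|X_{i_{1}}|,\ldots,|X_{i_{t}}|,\,r(X_{i_{1}}),\ldots,r(X_{i_{t}})\bigr)\in R.
\]
We do not even require $R$ to be computable.
Formulas are built from atomic formulas using $\neg$, $\land$, and $\exists$, and satisfaction is defined in the standard way.
From now on, a \emph{sentence} is a formula of \amso\ without free variables.
It \emph{defines} the class of matroids that satisfy it.

The statements ``$X$ is independent'', ``$X$ is a singleton'', and ``$|X|$ is congruent to $p$ modulo $q$'' are all atomic formulas of the second kind.
Thus \amso\ contains \mso\ \cite{MNW18} and its counting extension \cite{FMN}.
Unions, intersections, and complements can be described using $\subseteq$, and elements can be treated as singleton sets.
So every sentence in the language of \cite{MNW14} can also be expressed in \amso.

\begin{proposition}
\label{prop_dual}
For each sentence $\varphi$ there is a sentence $\varphi^{*}$ such that a matroid $M$ satisfies $\varphi^{*}$ if and only if $M^{*}$ satisfies $\varphi$.
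\end{proposition}

\begin{proof}
Let $E$ be the ground set.
Since $r^{*}(X)=|X|+r(E-X)-r(E)$, a relation on the cardinalities and coranks of some sets is a relation on the cardinalities and ranks of those sets, their complements, and $E$.
We rewrite each atomic formula of the second kind accordingly, using new quantified variables for the complements and for $E$.
\end{proof}

\subsection*{Boolean circuits.}
A \emph{Boolean circuit} with input $x=(x_{1},\ldots,x_{s})\in\{0,1\}^{s}$ is built from the constants $0$ and $1$ and the literals $x_{i}$ and $\neg x_{i}$, using NOT gates, along with AND and OR gates of unbounded fan-in.
Its \emph{size} is the number of gates, and its \emph{depth} is the largest number of gates on a path from an input to the output.
Let $|x|$ be $x_{1}+\cdots+x_{s}$.
We say $x$ is \emph{even} or \emph{odd} according to the parity of $|x|$.
We need the following form of H{\aa}stad's theorem \cite{Has86}.

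\begin{theorem}
\label{thm_hastad}
For every positive integer $d$ there is an $\varepsilon>0$ such that, for all sufficiently large $s$, any Boolean circuit of depth at most $d$ that accepts exactly the odd members of $\{0,1\}^{s}$ has size at least $2^{s^{\varepsilon}}$.
\end{theorem}

\begin{definition}
For each $x\in\{0,1\}^{s}$, let $f_{x}$ be a polymatroid on the set $L$.
This family is \emph{local} if, for every $I\subseteq L$, the function $x\mapsto f_{x}(I)$ depends on at most one coordinate of $x$.
\end{definition}

The point of the next lemma is that the exponent involves $|L|$, and not the number of elements in the matroid.

\begin{lemma}
\label{lem_circuit}
For each sentence $\varphi$ there is a constant $c$ with the following property.
Let $(f_{x})_{x\in\{0,1\}^{s}}$ be a local family of polymatroids on a non-empty set $L$, and let $n$ be a positive integer.
Then there is a Boolean circuit of depth at most $c$ and size at most $(n+1)^{c|L|}$ that accepts $x$ if and only if $M(f_{x},n)$ satisfies $\varphi$.
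\end{lemma}

\begin{proof}
Let $m$ be $|L|$, and assume that the variables of $\varphi$ are amongst $X_{1},\ldots,X_{q}$.
An \emph{assignment} is a $q$-tuple $(Y_{1},\ldots,Y_{q})$ of subsets of $E_{L}$.
Its \emph{profile} records, for each $w\in L$ and each $J\subseteq[q]$, the number of elements $e\in E_{w}$ such that $\{j\colon e\in Y_{j}\}=J$.
There are at most $(n+1)^{2^{q}m}$ profiles.
Two assignments with the same profile differ by a permutation that preserves each $E_{w}$, and such a permutation is an automorphism of every $M(f_{x},n)$, by Proposition \ref{prop_expansion}.
So if $\psi$ is a subformula of $\varphi$ and $p$ is a profile, then we can define $g_{\psi,p}(x)$ to be the truth value of $\psi$ in $M(f_{x},n)$ under any assignment with profile $p$.
We construct a single Boolean circuit that computes all these functions, working from the atomic subformulas upwards.
For each profile we fix an assignment having that profile.

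If $\psi$ is $X_{i}\subseteq X_{j}$, then $g_{\psi,p}$ is constant.
Next let $Y$ be a fixed subset of $E_{L}$, and let $j$ be an integer.
By \eqref{eq_rank}, the rank of $Y$ in $M(f_{x},n)$ is at least $j$ if and only if
\[
f_{x}(I)\geq j-|Y-E_{I}|\quad\text{for every } I\subseteq L.
\]
As the family is local, each of these inequalities is equivalent to a constant or a literal.
Thus one AND gate decides whether $r(Y)\geq j$, and four gates decide whether $r(Y)=j$.
Now let $\psi$ be $R[X_{i_{1}},\ldots,X_{i_{t}}]$.
The cardinalities of the assigned sets do not depend on $x$.
So $g_{\psi,p}$ is a disjunction, over at most $(mn+1)^{t}$ tuples $(j_{1},\ldots,j_{t})$, of the statements that $r(Y_{i_{a}})=j_{a}$ for every $a\in[t]$.
This takes depth at most five, and at most $1+(4t+1)(mn+1)^{t}$ gates.

If $\psi$ is a negation or a conjunction, then one further gate computes $g_{\psi,p}$.
If $\psi$ is $\exists X_{i}\,\psi'$, then $g_{\psi,p}$ is the disjunction of the functions $g_{\psi',p'}$, where $p'$ ranges over the profiles that can be obtained from the fixed assignment for $p$ by replacing its $i$-th set.
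This collection of profiles does not depend on $x$, so again one gate suffices.

The output is $g_{\varphi,p}$, for any profile $p$.
The depth and the number of subformulas are bounded in terms of $\varphi$.
Since $2\leq mn+1\leq(n+1)^{m}$, the size is at most $(n+1)^{cm}$ for some $c$ that depends only on $\varphi$.
\end{proof}

\section{The transversal case}
\label{transversal}

In this section we prove statement (i) of Theorem \ref{thm_separation}.
The idea is to make a single Mason--Ingleton inequality count the ones in a long string.

Let $L$ be a non-empty finite set.
For $S\subseteq L$, let $c_{S}(I)$ be $1$ when $I\cap S\ne\emptyset$, and $0$ otherwise.
Thus $c_{\emptyset}=0$.
For any function $f$ on the subsets of $L$, we set
\[
\mu(f)=\sum_{I\subseteq L}(-1)^{|I|+1}f(I).
\]
Note that $\mu(c_{S})=\sum_{I\subseteq L-S}(-1)^{|I|}$, which is $1$ if $S=L$, and $0$ otherwise.
So when $f$ is a linear combination of the functions $c_{S}$, the coefficient of $c_{L}$ is $\mu(f)$.

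The next result is a special case of well-known facts (see \cite{BKM11}), but the proof is short.

\begin{proposition}
\label{prop_transversal}
Let $f$ be a polymatroid on $L$, and assume that $n>f(\{w\})$ for every $w\in L$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Any non-negative integer combination of the functions $c_{S}$ is a polymatroid realised in a free matroid.
If $f$ is such a combination, then $M(f,n)$ is transversal.
\item If $M(f,n)$ is transversal, then $\mu(f)\geq 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $c_{S}$ is realised in $U_{1,1}$, so the combination is realised in a direct sum of coloops.
Any matroid induced from a free matroid is transversal, so (i) holds.

For (ii), let $(B_{1},\ldots,B_{k})$ be a presentation of $M(f,n)$, and let $\nu(Y)$ be the number of indices $i$ such that $B_{i}$ meets $Y$.
Each $E_{w}$ is dependent, so by symmetry each element of $E_{w}$ is in a circuit contained in $E_{w}$.
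Hence the restriction to $E_{I}$ has no coloops, for any $I\subseteq L$.
By \eqref{eq_rado}, $r(E_{I})$ is the minimum of $\nu(Y)+|E_{I}-Y|$ over the subsets $Y\subseteq E_{I}$.
If the minimum were attained at a proper subset $Y$, then deleting an element of $E_{I}-Y$ from $E_{I}$ would lower the rank, and we would have a coloop.
Therefore $f(I)=r(E_{I})=\nu(E_{I})$.
This means that $f=c_{S_{1}}+\cdots+c_{S_{k}}$, where $S_{i}=\{w\colon B_{i}\cap E_{w}\ne\emptyset\}$.
So $\mu(f)\geq 0$.
\end{proof}

For a non-empty subset $X\subseteq L$, let $\delta_{X}(I)$ be $1$ when $I=X$, and $0$ otherwise.
Then
\begin{equation}
\label{eq_delta}
\delta_{X}=\sum_{U\subseteq X}(-1)^{|U|+1}c_{(L-X)\cup U}.
\end{equation}
Indeed, if $I\nsubseteq X$, then the right side takes the value $\sum_{U\subseteq X}(-1)^{|U|+1}=0$ at $I$.
If $I\subseteq X$, then it takes the value $\sum_{U\subseteq X-I}(-1)^{|U|}$, which is $\delta_{X}(I)$.

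\begin{theorem}
\label{thm_transversal}
No sentence separates the transversal matroids from the gammoids that are not transversal.
\end{theorem}

\begin{proof}
Let $m\geq 3$ be odd, let $L$ be a set of size $m$, and let $s$ be $2^{m-1}$.
List the subsets of $L$ with odd cardinality as $X_{1},\ldots,X_{s}$.
Let $u$ be the rank function of the uniform matroid $U_{m-1,m}$ on $L$, so that
\[
u=\sum_{w\in L}c_{\{w\}}-\delta_{L}.
\]
For $x\in\{0,1\}^{s}$ and $j\in[s]$, we define
\[
g_{x}=2s\sum_{\emptyset\ne S\subsetneq L}c_{S}+\sum_{i=1}^{s}x_{i}\delta_{X_{i}}
\qquad\text{and}\qquad
f_{x,j}=g_{x}+ju.
\]
Set $n$ to be $4s^{2}$.
Note that $f_{x,j}(\{w\})\leq 2s(s-1)+1+s<n$ for each $w\in L$.

\begin{claim}
\label{claim_threshold}
Each $f_{x,j}$ is a polymatroid, and $M(f_{x,j},n)$ is a gammoid.
It is transversal if and only if $|x|\geq j$.
\end{claim}

\begin{proof}
We use \eqref{eq_delta} to write our functions as integer combinations of the functions $c_{S}$ with $S\ne\emptyset$.
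In $\delta_{X_{i}}$, every coefficient is at least $-1$, and the coefficient of $c_{L}$ is $1$, since $|X_{i}|$ is odd.
So in $g_{x}$ the coefficient of $c_{L}$ is $|x|$, and every other coefficient is at least $s$.
Hence $g_{x}$ is realised in a free matroid, and $f_{x,j}$ is realised in the direct sum of that matroid with $j$ copies of $U_{m-1,m}$.
This direct sum is a gammoid, so $M(f_{x,j},n)$ is a gammoid by Proposition \ref{prop_closure}.

In $u$, every coefficient is at least $-1$, and the coefficient of $c_{L}$ is $-1$, because $m\geq 3$ is odd.
So in $f_{x,j}$ the coefficient of $c_{L}$ is $\mu(f_{x,j})=|x|-j$, and every other coefficient is at least $s-j\geq 0$.
Now we apply Proposition \ref{prop_transversal}.
\end{proof}

Assume that $\varphi$ separates the two classes, and let $c$ be the constant provided by Lemma \ref{lem_circuit}.
For fixed $j$, the family $(f_{x,j})$ is local, since $x_{i}$ affects $f_{x,j}(I)$ only when $I=X_{i}$.
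By Claim \ref{claim_threshold}, there is therefore a Boolean circuit of depth at most $c$ and size at most $(4s^{2}+1)^{cm}$ that decides whether $|x|\geq j$.
As $s$ is even, $x$ is odd exactly when there is an odd $j\in[s-1]$ such that $|x|\geq j$ holds and $|x|\geq j+1$ fails.
So we can recognise the odd strings with depth at most $c+3$ and size $2^{O((\log s)^{2})}$.
When $m$ is large this contradicts Theorem \ref{thm_hastad}.
\end{proof}

\begin{corollary}
\label{cor_strict}
No sentence separates the strict gammoids from the gammoids that are not strict.
\end{corollary}

\begin{proof}
Duality preserves the class of gammoids, and exchanges the strict gammoids with the transversal matroids.
So the result follows from Proposition \ref{prop_dual} and Theorem \ref{thm_transversal}.
\end{proof}

\section{The gammoid case}
\label{gammoids}

All the matroids in Section \ref{transversal} are gammoids, so we now need a different obstruction.
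We will build matroids in which certain points are absent, but are forced to appear in an extension.

\subsection*{Forcing intersections.}
Three coplanar pairs amongst three lines that span a rank-$4$ space force those lines to meet.
Ingleton and Main showed that this remains true for algebraic matroids \cite{IM75}.
We require a version for sets of arbitrary rank.

\begin{definition}
The sets $A$, $B$, and $C$ in a matroid are \emph{concurrent} if
\[
\sqcap(A,B)=\sqcap(A,C)=\sqcap(B,C)=1
\]
and $r(A\cup B\cup C)=r(A)+r(B)+r(C)-2$.
A class $\mathcal{C}$ has the \emph{intersection property} if, whenever $A$, $B$, and $C$ are concurrent in $M\in\mathcal{C}$, there is an extension of $M$ in $\mathcal{C}$ in which $\cl(A)\cap\cl(B)$ contains a non-loop element.
\end{definition}

The next result follows from Evans's theorem that strict gammoids are pseudomodular \cite{Eva11}.
We give a direct proof, which uses an inequality on three flats, as in the work of Olarte \cite{Ola14}.

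\begin{proposition}
\label{prop_gammoidintersection}
The class of gammoids has the intersection property.
\end{proposition}

\begin{proof}
Let $A$, $B$, and $C$ be concurrent in a gammoid $M$.
Then $M$ is a restriction of a strict gammoid $G$, and we will find the required element in $G$.
The dual of $G$ is transversal, so it has a presentation $(B_{1},\ldots,B_{k})$ with $k=r(G^{*})$.
Write $B(J)$ for $\bigcup_{j\in J}B_{j}$.
By K\"{o}nig's theorem, the rank of a set $U$ in $G^{*}$ is the minimum of $|U\cap B(J)|+k-|J|$ over all $J\subseteq[k]$.
The formula for the rank function of a dual now shows that in $G$ we have
\[
r(X)=\min_{J\subseteq[k]}\bigl(|X\cup B(J)|-|J|\bigr)=\min_{Y\supseteq X}\eta(Y),
\]
where $\eta(Y)=|Y|-|\{j\colon B_{j}\subseteq Y\}|$.
If $F$ is a flat and the last minimum for $F$ is attained at $Y$, then $r(Y)\leq\eta(Y)=r(F)$, so $Y=F$.
Thus $r$ and $\eta$ agree on flats.

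Let $F_{1}$, $F_{2}$, and $F_{3}$ be flats of $G$.
Inclusion--exclusion counts the elements of their union exactly.
It also counts the indices $j$ for which $B_{j}$ lies in at least one of the three flats, and every such $B_{j}$ lies in the union.
Hence
\begin{align*}
r(F_{1}\cup F_{2}\cup F_{3})&\leq\eta(F_{1}\cup F_{2}\cup F_{3})\\
&\leq\sum_{i}r(F_{i})-\sum_{i<j}r(F_{i}\cap F_{j})+r(F_{1}\cap F_{2}\cap F_{3}).
\end{align*}
We apply this to the closures in $G$ of $B\cup C$, $A\cup C$, and $A\cup B$.
Let $\alpha$ be $r(A)+r(B)+r(C)$.
The union of the three flats has rank $\alpha-2$, their ranks sum to $2\alpha-3$, and the ranks of their pairwise intersections sum to at least $\alpha$.
So $r(F_{1}\cap F_{2}\cap F_{3})\geq 1$, and we can choose a non-loop element $z$ in all three flats.
Concurrency implies that $\sqcap(A\cup B,A\cup C)=r(A)$, so $z\in\cl(A)$ by Proposition \ref{prop_local}.
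Symmetrically, $z\in\cl(B)$.
\end{proof}

\begin{proposition}
\label{prop_algebraicintersection}
The class of matroids that are algebraic over at least one field has the intersection property.
\end{proposition}

\begin{proof}
Let $\mathbb{F}\subseteq\mathbb{K}$ be algebraically closed fields, where $\mathbb{K}$ has finite transcendence degree over $\mathbb{F}$.
For $X\subseteq\mathbb{K}$, let $r(X)$ be the transcendence degree of $\mathbb{F}(X)$ over $\mathbb{F}$.
We use the following theorem of Dress and Lov\'{a}sz \cite{DL87} (see also \cite{BL87}).
If $A'$, $B'$, and $C'$ are algebraically closed fields between $\mathbb{F}$ and $\mathbb{K}$, and
\[
r(A'\cup C')-r(A')=r(B'\cup C')-r(B')=r(A'\cup B'\cup C')-r(A'\cup B'),
\]
then this common value is also equal to $r((A'\cap B')\cup C')-r(A'\cap B')$.

Any algebraic matroid is represented in some such pair of fields.
Let $A$, $B$, and $C$ be concurrent, and let $A'$, $B'$, and $C'$ be the algebraically closed fields that they generate over $\mathbb{F}$.
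The three differences above are all equal to $r(C)-1$.
It follows that $A'\cap B'\ne\mathbb{F}$.
We extend the matroid by a new element, represented by any member of $(A'\cap B')-\mathbb{F}$.
\end{proof}

\subsection*{Hiding a matroid.}
We now come to the main construction.
Fix a matroid $N$.
We describe each basis and each circuit of $N$ separately, and connect these descriptions to the elements of $N$ by long chains, each consisting of two strands.
The bits of a string $x$ determine where the strands cross.
If $x$ is even, then the descriptions are attached to the elements they describe, and $N$ is forced to appear in an extension.
If $x$ is odd, then they are attached to unrelated elements, and we obtain a gammoid.

\begin{theorem}
\label{thm_general}
Let $\mathcal{C}$ be a class of matroids that is closed under restriction and has the intersection property.
Let $\mathcal{D}$ be a class that is closed under induction and series extension.
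Assume that $\mathcal{D}-\mathcal{C}$ contains a simple matroid with rank at least two.
Then no sentence separates the gammoids from $\mathcal{D}-\mathcal{C}$.
\end{theorem}

\begin{proof}
Let $N\in\mathcal{D}-\mathcal{C}$ be simple, with ground set $P$ and rank $\rho\geq 2$.
Let $\mathcal{Y}$ be the collection of all bases and all circuits of $N$.
For $Y\in\mathcal{Y}$, let $\Pi_{Y}$ be $\{(Y,e)\colon e\in Y\}$, and let $\Pi$ be the union of these sets.
We define two rank-$\rho$ matroids on $P\cup\Pi$.
The first, $\Hev$, is obtained from $N$ by freely adding the elements of $\Pi$.
For the second, we take the free matroid on $P$, and for each $Y\in\mathcal{Y}$ we take the copy of $N|Y$ on $\Pi_{Y}$ in which $(Y,e)$ corresponds to $e$.
Then $\Hod$ is the truncation to rank $\rho$ of the direct sum of all these matroids.
Note that $\Hev$ is in $\mathcal{D}$.
Each summand used in $\Hod$ is uniform, so $\Hod$ is a gammoid by Proposition \ref{prop_closure}.
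Neither matroid has a loop, and in both of them $\{e,\pi\}$ has rank two whenever $\pi=(Y,e)\in\Pi$.

Let $s\geq 2$ be an integer.
We introduce a set $V$ of \emph{nodes}.
It contains two \emph{anchors}, $a_{e}$ and $a_{e}'$, for each $e\in P$, and a \emph{chain node} $v(\pi,i,b)$ for each $\pi\in\Pi$, $i\in\{0,\ldots,s\}$, and $b\in\{0,1\}$.
A \emph{window} is a subset of one of the following sets of nodes:
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item $\{a_{e},a_{e}'\}$, where $e\in P$;
\item $\{a_{e},v(\pi,0,0)\}$, where $\pi=(Y,e)\in\Pi$;
\item $\{v(\pi,i-1,b),v(\pi,i,b')\}$, where $\pi\in\Pi$, $i\in[s]$, and $b,b'\in\{0,1\}$;
\item $\sigma_{Y}=\{v(\pi,s,0)\colon\pi\in\Pi_{Y}\}$, where $Y\in\mathcal{Y}$.
\end{enumerate}
Every node is in a window, and every window has at most $t=\rho+1$ nodes.

For $x\in\{0,1\}^{s}$, let $H_{x}$ be $\Hev$ or $\Hod$, according to whether $x$ is even or odd.
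We label the nodes with elements of $H_{x}$.
Set $\lambda_{x}(a_{e})=\lambda_{x}(a_{e}')=e$, and when $\pi=(Y,e)$, set
\[
\lambda_{x}(v(\pi,i,b))=
\begin{cases}
e&\text{if } b\equiv x_{1}+\cdots+x_{i}\pmod 2,\\
\pi&\text{otherwise.}
\end{cases}
\]
For any window $\sigma$, let $h_{x}(\sigma)$ be the rank of $\lambda_{x}(\sigma)$ in $H_{x}$.
The labels depend on many coordinates of $x$, but the ranks of windows do not.

\begin{claim}
\label{claim_windows}
The function $h_{x}$ takes the value $1$ on single nodes and on the sets in \textup{(W1)} and \textup{(W2)}.
On a set in \textup{(W3)} it takes the value $1$ if $b+b'\equiv x_{i}\pmod 2$, and $2$ otherwise.
If $Y'\subseteq Y\in\mathcal{Y}$, then it takes the value $r_{N}(Y')$ on $\{v((Y,e),s,0)\colon e\in Y'\}$.
In particular, for each window $\sigma$, the value $h_{x}(\sigma)$ depends on at most one coordinate of $x$.
\end{claim}

\begin{proof}
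No label is a loop, and the two nodes in (W1) or (W2) have the same label.
The two nodes in (W3) have the same label exactly when $b+b'\equiv x_{i}$.
Otherwise their labels are $e$ and $\pi$, where $\pi=(Y,e)$, and this pair has rank two.
Finally, the set of labels on $\{v((Y,e),s,0)\colon e\in Y'\}$ is $Y'$ if $x$ is even, and is the copy of $Y'$ in $\Pi_{Y}$ if $x$ is odd.
Truncating to rank $\rho$ does not change the rank of that copy, so in either case the rank is $r_{N}(Y')$.
\end{proof}

Next we encode the nodes as subsets of a much smaller set.
Here and below, the constants implied by the $O$-notation depend only on $N$ and, at the end of the proof, on the sentence under consideration.
When sets $C_{v}$ have been assigned to the nodes, we write $C_{\sigma}$ for $\bigcup_{v\in\sigma}C_{v}$.

\begin{claim}
\label{claim_code}
There is a set $L$ with $|L|=O((\log s)^{t})$, and a non-empty subset $C_{v}\subseteq L$ for each node $v$, such that
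\begin{enumerate}[label=\textup{(\roman*)}]
\item if $\sigma$ is a window and $C_{v}\subseteq C_{\sigma}$, then $v\in\sigma$, and
\item $C_{a_{e}}$ and $C_{a_{e}'}$ are disjoint, for each $e\in P$.
\end{enumerate}
\end{claim}

\begin{proof}
There are $2|\Pi|(s+1)$ chain nodes, so for some $k=O(\log s)$ we can assign distinct functions $y_{v}\colon[k]\to\{0,1\}$ to them.
Let $L$ be the disjoint union of $([k]\times\{0,1\})^{t}$ with the set of anchors.
If $v$ is an anchor, let $C_{v}$ be $\{v\}$.
If $v$ is a chain node, let
\[
C_{v}=\bigl\{\bigl((j_{1},y_{v}(j_{1})),\ldots,(j_{t},y_{v}(j_{t}))\bigr)\colon j_{1},\ldots,j_{t}\in[k]\bigr\}.
\]
Statement (ii) is clear, as is (i) when $v$ is an anchor.
Let $v$ be a chain node not in the window $\sigma$, and let $u_{1},\ldots,u_{l}$ be the chain nodes in $\sigma$, so that $l\leq t$.
For each $i\leq l$ choose $j_{i}$ so that $y_{v}(j_{i})\ne y_{u_{i}}(j_{i})$, and choose the remaining indices arbitrarily.
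The resulting member of $C_{v}$ is not in $C_{\sigma}$.
\end{proof}

Let $m$ be $|L|$.
We say $W\subseteq L$ is \emph{small} if it is contained in $C_{\sigma}$ for some window $\sigma$, and otherwise it is \emph{large}.
When $W$ is small, we let $\omega(W)$ be $\{v\in V\colon C_{v}\subseteq W\}$.
Claim \ref{claim_code} shows that $\omega(W)$ is a window, and that $\omega(C_{\sigma})=\sigma$ for every window $\sigma$.

We are going to realise a polymatroid in which a small set, $W$, spans the labels of the nodes in $\omega(W)$, while a large set spans all of $H_{x}$.
Let $\mathcal{Q}$ be the disjoint union of $V$ with the set of pairs $(W,z)$, where $W\subseteq L$ is large and $z\in P\cup\Pi$.
We extend our notation to $\mathcal{Q}$ by setting $C_{(W,z)}=W$ and $\lambda_{x}(W,z)=z$.
Every $C_{Q}$ is non-empty.
We construct the matroid $K_{x}$ from $H_{x}$ as follows.
For each $Q\in\mathcal{Q}$, we add an element in parallel with $\lambda_{x}(Q)$, and then use series extensions to replace this new element with a set, $D_{Q}=\{Q\}\times C_{Q}$, of elements in series.
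Let $*$ be a symbol not in $L$, and define
\[
A_{*}=P\cup\Pi\qquad\text{and}\qquad A_{w}=\{(Q,w)\colon Q\in\mathcal{Q},\ w\in C_{Q}\}\quad(w\in L).
\]
Let $f_{x}$ be the polymatroid on $L\cup\{*\}$ realised by these sets in $K_{x}$.
For $W\subseteq L$, we set
\[
d(W)=\sum_{w\in W}|A_{w}|\qquad\text{and}\qquad q(W)=|\{Q\in\mathcal{Q}\colon C_{Q}\subseteq W\}|.
\]
Neither of these functions depends on $x$.

\begin{claim}
\label{claim_values}
Let $W$ be a subset of $L$.
Then $f_{x}(W\cup\{*\})=d(W)-q(W)+\rho$, and
\[
f_{x}(W)=d(W)-q(W)+
\begin{cases}
h_{x}(\omega(W))&\text{if $W$ is small,}\\
\rho&\text{if $W$ is large.}
\end{cases}
\]
If $W$ is small, then $q(W)=|\omega(W)|$.
Moreover, the family $(f_{x})$ is local.
\end{claim}

\begin{proof}
Let $U$ be a set in $K_{x}$.
If $U$ does not contain $D_{Q}$, then the elements of $U\cap D_{Q}$ are coloops of $K_{x}|U$.
If $U$ does contain $D_{Q}$, then contracting all but one element of $D_{Q}$ lowers the rank of $U$ by $|D_{Q}|-1$, and leaves an element parallel to $\lambda_{x}(Q)$.
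So if $\mathcal{Q}_{U}$ is $\{Q\colon D_{Q}\subseteq U\}$, then the rank of $U$ is
\[
|U-A_{*}|-|\mathcal{Q}_{U}|+r_{H_{x}}\bigl((U\cap A_{*})\cup\lambda_{x}(\mathcal{Q}_{U})\bigr).
\]
Let $U$ be $\bigcup_{w\in W}A_{w}$, or the union of this set with $A_{*}$.
Then $|U-A_{*}|=d(W)$ and $\mathcal{Q}_{U}=\{Q\colon C_{Q}\subseteq W\}$.
This gives the value of $f_{x}(W\cup\{*\})$.
If $W$ is large, then $\mathcal{Q}_{U}$ contains $(W,z)$ for every $z\in P\cup\Pi$, so its labels span $H_{x}$.
If $W$ is small, then it has no large subset, so $\mathcal{Q}_{U}=\omega(W)$.
The stated formulas follow, and now Claim \ref{claim_windows} shows that the family is local.
\end{proof}

Let $n$ be $d(L)+\rho$, so that no value of $f_{x}$ exceeds $n$.
We define $M_{x}$ to be $M(f_{x},n)$.
By Claim \ref{claim_code}(i) the sets $C_{v}$ are distinct, so $|\mathcal{Q}|\leq 2^{m}(1+|P\cup\Pi|)$.
Since $d(L)\leq m|\mathcal{Q}|$, we see that $\log(n+1)=O(m)$.

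The matroid $M_{x}$ is obtained from $H_{x}$ by parallel extensions, series extensions, and induction.
Therefore $M_{x}$ is a gammoid when $x$ is odd, by Proposition \ref{prop_closure}, and $M_{x}$ is in $\mathcal{D}$ when $x$ is even.

\begin{claim}
\label{claim_even}
If $x$ is even, then $M_{x}$ is not in $\mathcal{C}$.
\end{claim}

\begin{proof}
Assume that $x$ is even and that $M_{x}\in\mathcal{C}$.
We omit the subscript from $h_{x}$, and we use $r$ for the rank function of $M_{x}$ and of its extensions.
Let $S$ be $E_{*}$.
For a node $v$ or a window $\sigma$, we write $F_{v}$ for $E_{C_{v}}$ and $F_{\sigma}$ for $E_{C_{\sigma}}$.
Proposition \ref{prop_expansion} and Claim \ref{claim_values} tell us that $r(S)=\rho$, and that for every small set $W$,
\begin{equation}
\label{eq_small}
\begin{aligned}
r(E_{W})&=d(W)-|\omega(W)|+h(\omega(W)),\\
r(S\cup E_{W})&=d(W)-|\omega(W)|+\rho.
\end{aligned}
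\end{equation}
In particular,
\begin{equation}
\label{eq_meet}
\sqcap(S,E_{W})=h(\omega(W)).
\end{equation}

We start by finding a point for each $e\in P$.
Let $a$ and $a'$ be the anchors $a_{e}$ and $a_{e}'$, and set $g=d(C_{a})-1$ and $g'=d(C_{a'})-1$.
Since $C_{a}$ and $C_{a'}$ are disjoint and $h(\{a,a'\})=1$, we obtain the following from \eqref{eq_small}:
\begin{gather*}
r(F_{a})=g+1,\quad r(F_{a'})=g'+1,\quad r(F_{a}\cup F_{a'})=g+g'+1,\\
r(S\cup F_{a})=g+\rho,\quad r(S\cup F_{a'})=g'+\rho,\quad r(S\cup F_{a}\cup F_{a'})=g+g'+\rho.
\end{gather*}
Thus $S$, $F_{a}$, and $F_{a'}$ are concurrent, and they remain so in any extension.
We apply the intersection property once for each $e\in P$.
This produces an extension $M'\in\mathcal{C}$ of $M_{x}$ which contains, for every $e\in P$, a non-loop element
\[
z_{e}\in\cl(S)\cap\cl(F_{a_{e}}).
\]
For the rest of the claim, closures are taken in $M'$.

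Next we move these points along the chains.
Let $\{u,v\}$ be a window with $h(\{u,v\})=1$, and let $z$ be in $\cl(S)\cap\cl(F_{u})$.
By \eqref{eq_small},
\[
r(S\cup F_{u}\cup F_{v})-r(F_{u}\cup F_{v})=\rho-1=r(S\cup F_{v})-r(F_{v}).
\]
This says that $\sqcap(S\cup F_{v},F_{u}\cup F_{v})=r(F_{v})$.
As $z$ is spanned by both $S\cup F_{v}$ and $F_{u}\cup F_{v}$, Proposition \ref{prop_local} implies that $z\in\cl(F_{v})$.
Now let $\pi=(Y,e)$ be in $\Pi$, and let $b_{i}\in\{0,1\}$ be the residue of $x_{1}+\cdots+x_{i}$ modulo two.
By Claim \ref{claim_windows}, any two consecutive nodes in the sequence
\[
a_{e},\ v(\pi,0,b_{0}),\ v(\pi,1,b_{1}),\ \ldots,\ v(\pi,s,b_{s})
\]
form a window on which $h$ takes the value $1$.
Since $x$ is even, $b_{s}=0$.
We conclude that
\begin{equation}
\label{eq_arrive}
z_{e}\in\cl\bigl(F_{v((Y,e),s,0)}\bigr)\quad\text{whenever } e\in Y\in\mathcal{Y}.
\end{equation}

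Let $Y$ be a circuit of $N$.
By \eqref{eq_arrive}, the set $\{z_{e}\colon e\in Y\}$ is contained in $\cl(S)\cap\cl(F_{\sigma_{Y}})$.
So Proposition \ref{prop_local} and \eqref{eq_meet} show that its rank is at most $h(\sigma_{Y})=|Y|-1$.

Now let $Y$ be a basis of $N$.
Then $h(\tau)=|\tau|$ for every $\tau\subseteq\sigma_{Y}$, so \eqref{eq_small} gives $r(E_{W})=d(W)$ for every $W\subseteq C_{\sigma_{Y}}$.
Fix $e\in Y$, let $v$ be $v((Y,e),s,0)$, let $\tau$ be $\sigma_{Y}-\{v\}$, and let $W$ be $C_{v}\cap C_{\tau}$.
Because $d$ is additive,
\[
\sqcap(F_{v},F_{\tau})=d(C_{v})+d(C_{\tau})-d(C_{v}\cup C_{\tau})=d(W)=r(E_{W}).
\]
Assume that $z_{e}$ is spanned by $\{z_{e'}\colon e'\in Y-\{e\}\}$.
Then \eqref{eq_arrive} places $z_{e}$ in both $\cl(F_{v})$ and $\cl(F_{\tau})$, so $z_{e}\in\cl(E_{W})$ by Proposition \ref{prop_local}.
But $\omega(W)$ is contained in both $\omega(C_{v})=\{v\}$ and $\omega(C_{\tau})=\tau$, and is therefore empty.
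Hence $\sqcap(S,E_{W})=0$ by \eqref{eq_meet}.
As $z_{e}\in\cl(S)\cap\cl(E_{W})$, it follows that $z_{e}$ is a loop, which is a contradiction.
So the elements $z_{e}$ with $e\in Y$ are distinct, and they form an independent set.

Since $N$ is simple, any two of its elements lie in a common basis.
Thus $e\mapsto z_{e}$ is injective.
It takes bases of $N$ to independent sets and circuits of $N$ to dependent sets, so it is an isomorphism from $N$ to a restriction of $M'$.
This implies $N\in\mathcal{C}$, contrary to our choice of $N$.
\end{proof}

Assume that $\varphi$ separates the gammoids from $\mathcal{D}-\mathcal{C}$.
We have shown that $M_{x}$ is a gammoid when $x$ is odd, and belongs to $\mathcal{D}-\mathcal{C}$ when $x$ is even.
So $M_{x}$ satisfies $\varphi$ if and only if $x$ is odd.
The family $(f_{x})$ is local, and Lemma \ref{lem_circuit} provides a constant $c$, independent of $s$, and a Boolean circuit of depth at most $c$ that accepts exactly the odd members of $\{0,1\}^{s}$.
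Its size is at most
\[
(n+1)^{c(m+1)}=2^{O(m^{2})}=2^{O((\log s)^{2t})}.
\]
For large $s$ this contradicts Theorem \ref{thm_hastad}, and the proof is complete.
\end{proof}

It remains to choose the classes $\mathcal{C}$ and $\mathcal{D}$.

\begin{proof}[Proof of \textup{Theorem \ref{thm_separation}}]
Statement (i) is Theorem \ref{thm_transversal}.

For (ii), let $\mathcal{C}$ be the class of gammoids and let $\mathcal{D}$ be the class of $\mathbb{F}$-representable matroids.
Propositions \ref{prop_closure} and \ref{prop_gammoidintersection} show that these classes have the properties required by Theorem \ref{thm_general}.
The simple matroid $M(K_{4})$ is representable over every field, and is not a gammoid \cite{Mas72}.
So Theorem \ref{thm_general} applies.

For (iii), let $\mathcal{C}$ be the class of matroids that are algebraic over at least one field, and let $\mathcal{D}$ be the class of all matroids.
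Then $\mathcal{C}$ is closed under restriction, and has the intersection property by Proposition \ref{prop_algebraicintersection}.
The V\'{a}mos matroid is simple and is not in $\mathcal{C}$ \cite{IM75}, so Theorem \ref{thm_general} applies once more.
\end{proof}

\begin{proof}[Proof of \textup{Theorem \ref{thm_main}}]
A sentence that defines a class separates it from every class disjoint from it.
So a definition of the transversal matroids would contradict Theorem \ref{thm_separation}(i), a definition of the strict gammoids would contradict Corollary \ref{cor_strict}, and a definition of the gammoids would contradict Theorem \ref{thm_separation}(ii).
\end{proof}

\end{document}
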